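\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\def\SCM{\underline{\mathrm{CM}}}
\def\SHom{\underline{\mathrm{Hom}}}
\def\SEnd{\underline{\mathrm{End}}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\Pic{\operatorname{Pic}}
\def\dv{\operatorname{div}}
\def\Rss{R^{\sharp\sharp}}
\def\exto{\le_{\mathrm{ext}}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\T{\mathcal T}
\def\ps{[\![t]\!]}
\def\ls{(\!(t)\!)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[Degenerations and extensions over simple singularities]{Degenerations and extensions of Cohen-Macaulay modules over simple singularities}
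\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the simple hypersurface singularities over which all degenerations of maximal Cohen-Macaulay modules are given by extensions: they are those of type $(A_n)$, and those of type $(D_n)$ and odd dimension.
We also prove that Kn\"orrer periodicity preserves and reflects degenerations up to free summands.
\end{abstract}
\maketitle

\section{Introduction}

The middle term of a short exact sequence degenerates to the direct sum of the end terms, and it is a basic problem to decide over which rings every degeneration of modules is a chain of such steps.
This holds for Dynkin and extended Dynkin quivers, but fails for some algebras of finite representation type \cite{B96,R86,Z98,Z00}.
Yoshino \cite{Y02,Y04} carries the theory over to maximal Cohen-Macaulay modules, where the natural counterparts of Dynkin quivers are the simple singularities.
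Hiramatsu and Yoshino \cite{HY13} prove that degenerations are given by extensions over a simple singularity of type $(A_n)$ and even dimension.
In odd dimension, Hiramatsu \cite{H15} describes the weaker relation of stable degeneration for type $(A_n)$.
For degenerations themselves the odd-dimensional case has, to our knowledge, remained open in every type.

Our first result settles the problem for all simple singularities.

\begin{theorem}\label{a}
Let $k$ be an algebraically closed field of characteristic zero, and let $R$ be a simple hypersurface singularity over $k$ of dimension $d\ge1$.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item
Every degeneration of maximal Cohen-Macaulay $R$-modules is a finite chain of degenerations by extensions.
\item
Either $R$ has type $(A_n)$, or $d$ is odd and $R$ has type $(D_n)$.
\end{enumerate}
\end{theorem}

\noindent
The substance of the theorem is the case of odd dimension.
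For even $d$ we quote \cite{HY13} in type $(A_n)$, and only add a short example in the other types.
The proof in \cite{HY13} goes through the stable degenerations of \cite{Y11}, and this route is closed in odd dimension: already over the cusp, the zero module stably degenerates to the maximal ideal, which is indecomposable (Remark \ref{cusp}).
We separate the two notions by a determinant with values in the Picard group of $R\ls$, where $R$ is the underlying curve singularity.

Our second result, which reduces the problem to curves and surfaces, holds for arbitrary hypersurfaces.

\begin{theorem}\label{b}
Let $k$ be as above, $P$ a formal power series ring over $k$, and $f\in P$ a nonzero nonunit.
Put $R=P/(f)$ and $\Rss=P[\![u,v]\!]/(f+uv)$, and let $\Phi:\SCM(R)\to\SCM(\Rss)$ be Kn\"orrer's equivalence.
The following are equivalent for maximal Cohen-Macaulay $R$-modules $M,N$.
\begin{enumerate}[\rm(1)]
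\item
$M\oplus R^a$ degenerates to $N\oplus R^b$ for some $a,b\ge0$.
\item
$\Phi M\oplus(\Rss)^a$ degenerates to $\Phi N\oplus(\Rss)^b$ for some $a,b\ge0$.
\end{enumerate}
\end{theorem}

\noindent
That degenerations ascend from $R$ to $\Rss$ is shown in \cite[Proposition 5.3]{HTY} when $R$ is a double cover of a regular ring.
The analogue of Theorem \ref{b} for stable degenerations over isolated singularities is contained in \cite[Corollary 6.6]{Y11}.
The new point is the descent of actual degenerations.

The paper is arranged as follows.
Section \ref{families} describes degenerations by modules over $R\ps$, and shows that such a module splits unless the degeneration factors through an extension (Proposition \ref{split}).
Theorem \ref{b} is proved in Section \ref{knorrer}.
Section \ref{AD} treats the types $(A_n)$ and $(D_n)$ in odd dimension (Theorem \ref{main}).
In Section \ref{examples} we construct degenerations which are not given by extensions in the remaining types, and finish the proof of Theorem \ref{a}.

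\section{Families of Cohen-Macaulay modules}\label{families}

Throughout the paper, $k$ is an algebraically closed field of characteristic zero and $R=P/(f)$ is a hypersurface as in Theorem \ref{b}, with maximal ideal $\m$.
Modules are finitely generated, and Cohen-Macaulay modules are always maximal.
We write $\SCM(R)$ for the stable category, and $\Omega$ for the syzygy functor, so that $\Omega^2\cong\mathrm{id}$ on $\SCM(R)$.
Our references for matrix factorizations and simple singularities are \cite{LW,Y90}.

\begin{definition}[\cite{HY13,Y04}]
Let $M,N$ be $R$-modules.
\begin{enumerate}[(1)]
\item
$M$ {\em degenerates} to $N$ if there are a discrete valuation $k$-algebra $(V,tV,k)$ and a $V$-flat $R\otimes_kV$-module $Q$ with $Q/tQ\cong N$ and $Q_t\cong M\otimes_kV_t$.
\item
$M$ {\em degenerates by an extension} to $N$ if there is an exact sequence $0\to N'\to M\to N''\to0$ with $N\cong N'\oplus N''$.
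We write $M\exto N$ if a finite chain of such steps leads from $M$ to $N$.
\end{enumerate}
\end{definition}

\begin{remark}\label{basic}
(1) By \cite[Theorem 2.2]{Y04}, $M$ degenerates to $N$ if and only if there is an exact sequence
$$
0\to Z\xrightarrow{\left(\begin{smallmatrix}\varphi\\ \psi\end{smallmatrix}\right)}M\oplus Z\to N\to0
$$
of $R$-modules with $\psi$ nilpotent.
In particular, $M$ and $N$ then have the same class in the Grothendieck group.\\
(2) If $M\exto N$, then $M$ degenerates to $N$; see \cite[Remarks 2.3 and 2.6]{HY13}.
\end{remark}

Put $\Lambda=R\ps$, so that $\Lambda_t=R\ls$.
For an $R$-module $M$ we write $M\ps=M\otimes_R\Lambda$ and $M\ls=M\otimes_R\Lambda_t$.
A {\em family} is a Cohen-Macaulay $\Lambda$-module $Q$, that is, a $t$-torsion-free $\Lambda$-module whose {\em fiber} $Q/tQ$ is Cohen-Macaulay over $R$.
A family is {\em trivial} if it is isomorphic to $(Q/tQ)\ps$.
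The following lemma is a variant of the theorem just quoted.

\begin{lemma}\label{formal}
Let $M,N$ be Cohen-Macaulay $R$-modules.
Then $M$ degenerates to $N$ if and only if there is a family $Q$ with $Q/tQ\cong N$ and $Q_t\cong M\ls$.
\end{lemma}

\begin{proof}
Given a sequence as in Remark \ref{basic}(1), let $Q$ be the cokernel of $\left(\begin{smallmatrix}\varphi\\ \psi+t\end{smallmatrix}\right):Z\ps\to M\ps\oplus Z\ps$.
This map is injective modulo $t$, so $Q$ is $t$-torsion-free with fiber $N$.
As $\psi+t$ is invertible on $Z\ls$, we have $Q_t\cong M\ls$.

Conversely, we may assume that $M\ps\subseteq Q\subseteq M\ls$.
The module $Z=Q/M\ps$ is killed by a power of $t$, hence is finitely generated over $R$.
The $R$-linear decomposition $M\ls=t^{-1}M[t^{-1}]\oplus M\ps$ gives $Q/tM\ps\cong M\oplus Z$.
Thus $0\to Z\xrightarrow{t}Q/tM\ps\to Q/tQ\to0$ is a sequence as in Remark \ref{basic}(1), in which $\psi$ is multiplication by $t$.
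\end{proof}

Suppose that $R$ is an isolated singularity.
For Cohen-Macaulay $R$-modules $X,Y$ we put
$$
h(X,Y)=\dim_k\SHom_R(X,Y)+\dim_k\Ext^1_R(X,Y).
$$
This number does not change when $X$ or $Y$ is replaced by its syzygy.
For families $Q,Q'$, the modules $H^0(Q,Q')=\SHom_\Lambda(Q,Q')$ and $H^1(Q,Q')=\Ext^1_\Lambda(Q,Q')$ are killed by the partial derivatives of $f$, so they are finitely generated over $k\ps$.
We denote by $\rho(Q,Q')$ the sum of their ranks, and read the superscripts modulo $2$.

\begin{lemma}\label{hom}
Let $R$ be an isolated singularity, and let $Q,Q'$ be families with fibers $N,N'$.
\begin{enumerate}[\rm(1)]
\item
There are exact sequences
\begin{gather*}
0\to H^0/tH^0\to\SHom_R(N,N')\to(0:_{H^1}t)\to0,\\
0\to H^1/tH^1\to\Ext^1_R(N,N')\to(0:_{H^0}t)\to0,
\end{gather*}
where $H^i=H^i(Q,Q')$.
Hence $h(N,N')\ge\rho(Q,Q')$, with equality if and only if $H^0$ and $H^1$ are $t$-torsion-free.
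\item
If $\dim R$ is odd, then the torsion submodules of $H^0(Q,Q')$ and $H^1(Q',Q)$ are isomorphic over $k\ps$, and $h$ is symmetric.
\item
If $Q_t\cong M\ls$ and $Q'_t\cong M'\ls$ in $\SCM(\Lambda_t)$ for Cohen-Macaulay $R$-modules $M,M'$, then $\rho(Q,Q')=h(M,M')$.
\item
Let $M,M'$ be Cohen-Macaulay $R$-modules.
Every direct sum decomposition of $M\ls$ in $\SCM(\Lambda_t)$ is isomorphic to one induced from $\SCM(R)$.
If $M\ls\cong M'\ls$ in $\SCM(\Lambda_t)$, then $M\cong M'$ in $\SCM(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $Q,Q'$ by matrix factorizations over $P\ps$, and let $C=C(Q,Q')$ be their $2$-periodic Hom complex.
It consists of free $P\ps$-modules, and its cohomology is $H^*(Q,Q')$.

(1) Take the cohomology of $0\to C\xrightarrow{t}C\to C/tC\to0$.

(2) This is a relative form of Auslander's duality; compare \cite{M13}.
Let $x_1,\dots,x_e$ be the variables of $P$, where $e=\dim R+1$ is even, and let $E$ be the top local cohomology of $P\ps$ with respect to $(x_1,\dots,x_e)$.
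Then $E$ is $k\ps$-free and $\Hom_{k\ps}(E,k\ps)\cong P\ps$.
Each $C_{x_i}$ is acyclic, so the \v Cech complex gives $H^i(C\otimes E)\cong H^{i+e}(C)=H^i(C)$.
Moreover,
$$
\Hom_{k\ps}(C\otimes E,k\ps)\cong\Hom_{P\ps}(C,P\ps)\cong C(Q',Q).
$$
The universal coefficient theorem over $k\ps$ now gives the first assertion, as well as $\rho(Q,Q')=\rho(Q',Q)$.
For trivial families the latter is the symmetry of $h$.

(3), (4) Flat base change gives $\SHom_{\Lambda_t}(X\ls,Y\ls)=\SHom_R(X,Y)\otimes_kk\ls$, whence (3).
As $k$ is algebraically closed, the indecomposable objects of $\SCM(R)$ keep local endomorphism rings and stay pairwise nonisomorphic under this extension of scalars.
So (4) follows from the Krull-Schmidt theorem for projective modules over finite-dimensional algebras.
\end{proof}

The next proposition plays the role that Zwara's reduction to indecomposable modules \cite{Z00} plays for finite-dimensional algebras.
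We prove it by Langton's method of elementary modifications \cite{L75}.

\begin{proposition}\label{split}
Let $R$ be an isolated singularity, and let $M,N$ be Cohen-Macaulay $R$-modules such that $M$ degenerates to $N$.
Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item
There is a nonsplit exact sequence $0\to N'\to E\to N''\to0$ such that $N\cong N'\oplus N''$ and $M$ degenerates to $E$.
\item
There are families $Q_1,\dots,Q_r$ with indecomposable fibers $N_1,\dots,N_r$ such that $\bigoplus N_i\cong N$, $\bigoplus(Q_i)_t\cong M\ls$, and $\Ext^1_\Lambda(Q_i,Q_j)$ is $t$-torsion-free for all $i\ne j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (a) fails, and take $Q$ as in Lemma \ref{formal}.
Fix a decomposition $N=N'\oplus N''$.
We construct submodules $Q=Q^{(0)}\supseteq Q^{(1)}\supseteq\cdots$ such that
$$
tQ^{(n-1)}\subseteq Q^{(n)},\qquad Q^{(n-1)}/Q^{(n)}\cong N'',\qquad Q^{(n)}/tQ^{(n-1)}\cong N'.
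$$
Let $Q^{(1)}$ be the kernel of the projection $Q\to N''$.
Once $Q^{(n)}$ is constructed, there is an exact sequence
$$
0\to tQ^{(n-1)}/tQ^{(n)}\to Q^{(n)}/tQ^{(n)}\to Q^{(n)}/tQ^{(n-1)}\to0
$$
whose end terms are $N''$ and $N'$.
Thus $Q^{(n)}$ is a family with $Q^{(n)}_t\cong M\ls$, and $M$ degenerates to the middle term.
As (a) fails, the sequence splits.
Let $Q^{(n+1)}$ be the preimage in $Q^{(n)}$ of a complement of the left term.
It has the required properties, and $t:Q^{(n-1)}/Q^{(n)}\to Q^{(n)}/Q^{(n+1)}$ is bijective.

These bijections give exact sequences $0\to Q/Q^{(n)}\xrightarrow{t}Q/Q^{(n+1)}\to N''\to0$.
Hence $Q''=\varprojlim Q/Q^{(n)}$ is $t$-torsion-free and $t$-adically complete, with $Q''/tQ''=N''$.
So $Q''$ is a family, and the natural map $Q\to Q''$ lifts the projection $N\to N''$.
Write $N=\bigoplus N_i$ with $N_i$ indecomposable, and apply this to each $N''=N_i$.
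We get a map of families $Q\to\bigoplus Q_i$ which is an isomorphism modulo $t$, hence an isomorphism.

Suppose that the torsion submodule $T$ of $\Ext^1_\Lambda(Q_i,Q_j)$ is nonzero for some $i\ne j$, and choose $\eta\in T\setminus tT$.
Then $\eta$ is not divisible by $t$ in $\Ext^1_\Lambda(Q_i,Q_j)$.
By Lemma \ref{hom}(1), the extension $0\to Q_j\to\widetilde Q\to Q_i\to0$ given by $\eta$ does not split modulo $t$, while it splits after inverting $t$.
The fiber of $\widetilde Q\oplus\bigoplus_{l\ne i,j}Q_l$ is therefore a module $E$ as in (a), a contradiction.
\end{proof}

\section{Kn\"orrer periodicity for degenerations}\label{knorrer}

In this section $R$ need not be an isolated singularity.
For $\Lambda_t$-modules $X,Y$ we write $X\approx Y$ if they become isomorphic after adding {\em free} modules of finite rank.
This is stronger than being isomorphic in $\SCM(\Lambda_t)$, where arbitrary projective summands are discarded.

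To detect the difference inside $\SCM(\Lambda)$, we use a subcategory which is not closed under direct summands, in the spirit of \cite{T97}.
Let $\T(R)$ be the smallest strictly full triangulated subcategory of $\SCM(\Lambda)$ containing the cones of the maps $t:X\ps\to X\ps$, where $X$ runs through the Cohen-Macaulay $R$-modules.

\begin{lemma}\label{cone}
Let $Q$ be a family and $M$ a Cohen-Macaulay $R$-module.
Then $Q_t\approx M\ls$ if and only if some morphism $M\ps\to Q$ in $\SCM(\Lambda)$ has its cone in $\T(R)$.
\end{lemma}

\begin{proof}
Let $Q_t\approx M\ls$.
After adding free summands, we have an inclusion $M\ps\subseteq Q$ whose cokernel $Z$ is killed by a power of $t$.
Identify $\SCM(\Lambda)$ with the singularity category of $\Lambda$ \cite{Bu}; then $Z$ is the cone of the inclusion.
Now $Z$ has a finite filtration whose factors are $R$-modules, and each $R$-module has a finite resolution by Cohen-Macaulay $R$-modules.
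A Cohen-Macaulay $R$-module $X$, viewed over $\Lambda$, is the cone of $t$ on $X\ps$.
Hence $Z\in\T(R)$.

For the converse, consider the families $C$ with $C_t\approx0$.
An exact sequence of Cohen-Macaulay modules over the Gorenstein ring $\Lambda_t$ splits if one of its end terms is projective.
Since $\Lambda$ is local, each triangle in $\SCM(\Lambda)$ comes from an exact sequence of families, up to free summands.
It follows that the families under consideration form a triangulated subcategory.
The cone $C$ of $t$ on $X\ps$ appears in an exact sequence $0\to X\ps\to X\ps\oplus F\to C\to0$, with $F$ free and with first component $t$, so that $C_t\cong F_t$.
Thus $C_t\approx0$ for all $C\in\T(R)$.
Finally, a morphism as in the statement gives an exact sequence $0\to M\ps\to Q\oplus F\to C\to0$ with $F$ free and $C\in\T(R)$.
It splits after inverting $t$, and so $Q_t\approx M\ls$.
\end{proof}

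Kn\"orrer's theorem \cite{K87}, \cite[Theorem 12.10]{Y90} says that tensoring with the matrix factorization $(u,v)$ is a triangle equivalence $\Phi:\SCM(R)\to\SCM(\Rss)$.
Applied to $f\in P\ps$, it gives a $k\ps$-linear triangle equivalence $\SCM(R\ps)\to\SCM(\Rss\ps)$, which we also call $\Phi$.
By construction, $\Phi$ commutes with $X\mapsto X\ps$ and with taking fibers.

\begin{proposition}\label{transport}
Let $Q$ be a family and $M$ a Cohen-Macaulay $R$-module.
Then the conditions $Q_t\approx M\ls$, $(\Omega Q)_t\approx(\Omega M)\ls$ and $(\Phi Q)_t\approx(\Phi M)\ls$ are equivalent.
\end{proposition}

\begin{proof}
The subcategory $\T(R)$ is stable under $\Omega^{\pm1}$.
The equivalence $\Phi$ matches the generators of $\T(R)$ with those of $\T(\Rss)$, so it identifies these two subcategories.
Now use Lemma \ref{cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{b}]
By Lemma \ref{formal}, condition (1) means that there is a family $Q$ with $Q/tQ\cong N$ in $\SCM(R)$ and $Q_t\approx M\ls$.
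The same applies to (2), and Proposition \ref{transport} gives the equivalence.
\end{proof}

\section{Degenerations over $(A_n)$- and $(D_n)$-singularities of odd dimension}\label{AD}

A simple singularity of dimension $d$ is a ring $k[\![x,y,z_2,\dots,z_d]\!]/(g+z_2^2+\cdots+z_d^2)$, where $g$ is one of the following polynomials:
\begin{gather*}
(A_n)\ \ y^2+x^{n+1}\ \ (n\ge1),\qquad(D_n)\ \ x(y^2+x^{n-2})\ \ (n\ge4),\\
(E_6)\ \ y^3-x^4,\qquad(E_7)\ \ y(y^2-x^3),\qquad(E_8)\ \ y^3-x^5.
\end{gather*}
Such a ring has only finitely many indecomposable Cohen-Macaulay modules.

Until Theorem \ref{main}, let $R=k[\![x,y]\!]/(g)$ with $g=y^2+x^m$ (type $A$) or $g=x(y^2+x^m)$ (type $D$), where $m\ge2$.
Put
$$
B=k[\![x,y]\!]/(y^2+x^m),\qquad B_j=B[y/x^j]\cong(y,x^j)B\quad(0\le2j<m).
$$
Each $B_j$ is a local ring.
If $m$ is even, let $B_\pm$ be the two branches of $B$.
In type $D$ we also put $L=R/(x)$ and $I_j=(y,x^j)R$ for $2\le2j\le m+1$.

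By \cite[Chapters 5 and 9]{Y90}, the indecomposable Cohen-Macaulay $R$-modules are the following.
First, if $m$ is even, there are $B_\pm$ and $\Omega B_\pm$, which we call {\em terminal}.
The others are listed below, together with an integer $p$ that we attach to them.
$$
\begin{array}{c|c}
\text{type }A&B_j\\ \hline
p&2j
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
\text{type }D&R&B_j,\ \Omega B_j&I_j,\ \Omega I_j\\ \hline
p&0&2j+1&2j
\end{array}
$$
We set $p(0)=0$.
The modules $R$, $B_j$, $I_j$, $\Omega I_j$ are called {\em basic}.
Every nonterminal indecomposable module is basic or is the syzygy of a basic module.
A basic module has rank at most one on each branch of $R$, so its endomorphism ring is a subring of the normalization of its support.
The list shows that an indecomposable module with the same ranks on the branches as a basic module is itself basic.

\begin{lemma}\label{table}
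Let $X,Y$ be indecomposable Cohen-Macaulay $R$-modules.
\begin{enumerate}[\rm(1)]
\item
If $X$ is nonterminal, then
$$
h(X,Y)=\begin{cases}2\min\{p(X),p(Y)\}&\text{if $Y$ is nonterminal},\\ p(X)&\text{if $Y$ is terminal}.\end{cases}
$$
\item
Let $X,Y$ be basic with $p(X)\le p(Y)$.
Then there is a local $k$-algebra homomorphism $\End(X)\to\End(Y)$, $a\mapsto a'$, with the following property.
On each branch in the support of $Y$, the element $a'$ equals $a$ if the branch lies in the support of $X$, and equals the residue of $a$ in $k$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $X,Y$ are nonfree, and may replace them by their syzygies.
First let $X=(y,x^j)R$, that is, $X=B_j$ in type $A$ or $X=I_j$ in type $D$.
Then $h(X,Y)=h(Y,X)$ is the total length of the cohomology of the transposed matrix factorization of $Y$, reduced modulo $(y,x^j)$.
The relevant matrix factorizations are as follows, where $\phi_i=\left(\begin{smallmatrix}y&x^i\\ x^{m-i}&-y\end{smallmatrix}\right)$.
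In type $A$, the module $B_i$ is given by $(\phi_i,\phi_i)$.
In type $D$, the module $B_i$ is given by $(\phi_i,x\phi_i)$, and $I_i$ is given, up to $\Omega$, by
$$
\left(\left(\begin{smallmatrix}y&x^i\\ x^{m+1-i}&-xy\end{smallmatrix}\right),\left(\begin{smallmatrix}xy&x^i\\ x^{m+1-i}&-y\end{smallmatrix}\right)\right).
$$
The modules $B_\pm$ are given by factorizations of size one.
Modulo $y$, each of these is, up to units, a direct sum of factorizations $(x^a,x^b)$ with $a+b\ge2j$.
Such a summand contributes $2\min\{a,b,j\}$.
We obtain $4\min\{i,j\}$ for $Y=B_i$ in type $A$ and for $Y=I_i$.
We obtain $2\min\{i,j\}+2\min\{i+1,j\}$ for $Y=B_i$ in type $D$, and $2j$ for $Y=B_\pm$.
These are the asserted values.

It remains to treat $X=B_j$ in type $D$.
The Auslander-Reiten sequence ending in $B_j$ has the form $0\to\Omega B_j\to E\to B_j\to0$.
Up to free summands, $E$ is the direct sum of one of $I_j,\Omega I_j$ and one of $I_{j+1},\Omega I_{j+1}$, where $I_0=R$; see \cite[Chapter 9]{Y90}.
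In the long exact sequence for $\SHom(Y,-)$, the two connecting maps vanish unless $Y\cong B_j$ or $Y\cong\Omega B_j$, in which case one of them vanishes and the other has rank one.
Hence
$$
h(B_j,Y)=\tfrac12\bigl(h(I_j,Y)+h(I_{j+1},Y)\bigr)+\epsilon,
$$
where $\epsilon=1$ in these two cases and $\epsilon=0$ otherwise.
The formula follows from the previous paragraph.

(2) We have $\End(B_j)=B_j$, which settles type $A$.
In type $D$, regard $R$ as a subring of $L\times B$.
We show that $\End(I_j)=L\times_kB_{j-1}$.
The right-hand side is $R+Rw$ with $w=(0,y/x^{j-1})$, and it acts on $I_j$ since $wy=-x^{m+1-j}$ and $wx^j=xy$.
Conversely, let $(l,b)\in\End(I_j)$.
Then $(0,x^jb)\in R$, so $x^jb\in xB$.
As $b$ is integral over $B$, this gives $b\in B_{j-1}$.
As $\End(I_j)$ is local, $l$ and $b$ have the same residue.
Next, $\Omega I_j\cong\Hom_R(I_j,R)$ has the same endomorphism ring as $I_j$, because $R$ is Gorenstein.
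The required maps are now composites of inclusions, projections $L\times_kB_i\to B_i$, and maps $B_i\to L\times_kB_i$, $a\mapsto(\bar a,a)$.
\end{proof}

We next introduce the determinant.
The ring $\Lambda_t$ is reduced, Gorenstein and one-dimensional.
Its only singular point is $\p=\m\Lambda_t$, which lies on every branch and has residue field $k\ls$.
By a {\em divisor} we mean an integral combination of maximal ideals different from $\p$.
A divisor is trivial in $\Pic\Lambda_t$ if and only if it is $\dv(b)$ for a unit $b$ of $(\Lambda_t)_\p$.

Let $\theta$ be a homomorphism of Cohen-Macaulay $\Lambda_t$-modules which is an isomorphism in $\SCM(\Lambda_t)$.
Its mapping cone is a perfect complex, and we put
$$
\kappa(\theta)=\det(\operatorname{cone}\theta)\in\Pic\Lambda_t.
$$

\begin{remark}\label{kappa}
(1) The class $\kappa(\theta)$ depends only on the image of $\theta$ in $\SCM(\Lambda_t)$.
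Indeed, if $\theta'-\theta=\beta\alpha$ factors through a projective module $G$, then $(\theta\ \beta)$ and $(\theta'\ \beta)$ differ by an automorphism of their source, and their cones have determinants $\kappa(\theta)-\det G$ and $\kappa(\theta')-\det G$.\\
(2) Additivity of the determinant on triangles shows that $\kappa$ is additive for composites and direct sums.
For the same reason $\kappa(\Omega\theta)=-\kappa(\theta)$ when syzygies are taken with free modules.\\
(3) If $X\approx Y$, then there is an isomorphism $\theta:X\to Y$ in $\SCM(\Lambda_t)$ with $\kappa(\theta)=0$.\\
(4) If $\theta_\p$ is bijective, then $\theta$ is injective with cokernel of finite length, and $\kappa(\theta)$ is the class of the divisor of this cokernel.
\end{remark}

The following proposition is the core of the proof.

\begin{proposition}\label{rigid}
Let $Q_1,\dots,Q_r$ be families whose fibers $N_1,\dots,N_r$ are indecomposable and nonfree.
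Suppose that $\Ext^1_\Lambda(Q_i,Q_j)$ is $t$-torsion-free for all $i\ne j$, and that $\bigoplus(Q_i)_t\approx M\ls$ for a Cohen-Macaulay $R$-module $M$.
Then every $Q_i$ is trivial.
\end{proposition}

\begin{proof}
By Lemma \ref{hom}(4), we may assume that $M=\bigoplus M_i$, where $M_i$ has no nonzero free summand and $(Q_i)_t\cong M_i\ls$ in $\SCM(\Lambda_t)$.
If $Q_i$ is trivial, then $M_i\cong N_i$.
Lemma \ref{hom}(1)--(3) gives
\begin{equation}\label{nojump}
h(N_i,N_j)=h(M_i,M_j)\qquad(i\ne j).
\end{equation}

\begin{claim}
Suppose that $Q_i$ is not trivial.
Then $N_i$ is nonterminal, $M_i$ is zero or nonterminal and indecomposable, and $p(M_i)<p(N_i)$.
If $N_i$ is basic, then $(Q_i)_\p\cong M_i'\ls_\p$ for a basic module $M_i'$, which is $M_i$ if $M_i\ne0$ and is $R$ otherwise.
\end{claim}

\begin{proof}[Proof of Claim]
We drop the index $i$.
Lemma \ref{hom}, applied to $N\ps$ and $Q$, gives $h(N,M)\le h(N,N)$.
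If equality held, then the identity of $N$ in $\SCM(R)$ would lift to a map $N\ps\to Q$.
As $N$ is indecomposable and nonfree, this map would be bijective modulo $t$, hence bijective.
Therefore $h(N,M)<h(N,N)$.

Replacing $Q$ by $\Omega Q$ if necessary, we may assume that $N$ is basic or is $B_\pm$.
The modules $Q_\p$ and $M\ls_\p$ are isomorphic up to free summands, and the latter has no nonzero free summand, since the trace ideal of $M$ lies in $\m$.
Cancellation over a local ring \cite[Chapter 1]{LW} gives $Q_\p\cong M'\ls_\p$ with $M'=M\oplus R^a$ for some $a\ge0$.
The ring $\Lambda$ is regular at the minimal primes of $(t)$, so $Q$ is free there.
Thus $Q$, $N$ and $M'$ have the same rank on each branch.

An element of $\End(M')$ lies in the normalization of the support of $M'$.
It preserves $Q_\p$, and it preserves $Q$ at every other prime of height one, because $\Lambda$ is regular there.
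As $Q$ is reflexive, it preserves $Q$, and so acts on $N$.
Hence $\End(M')\subseteq\End(N)$, and $M'$ is indecomposable.
If $N=B_\pm$, then the ranks force $M=M'\cong N$, contrary to $h(N,M)<h(N,N)$.
So $N$ is basic, and then so is $M'$.
Finally, Lemma \ref{table}(1) turns the inequality $h(N,M)<h(N,N)$ into $p(M)<p(N)$.
\renewcommand{\qedsymbol}{$\diamondsuit$}
\end{proof}

Assume now that $Q_1$ is not trivial.
By Proposition \ref{transport}, we may replace all the modules by their syzygies and assume that $N_1$ is basic.
Put $M'=M_1'$, so that $p(M')=p(M_1)<p(N_1)$.
We derive a contradiction in three steps.

\smallskip
{\em Step 1. For $j\ge2$, the family $Q_j$ is trivial, $N_j$ is nonterminal, and $p(N_j)\le p(M')$.}

If $N_j$ were terminal, then $M_j\cong N_j$ by the Claim, and \eqref{nojump} would read $p(N_1)=p(M')$.
So $N_j$ is nonterminal, and \eqref{nojump} reads
$$
\min\{p(N_1),p(N_j)\}=\min\{p(M'),p(M_j)\}.
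$$
Since $p(M')<p(N_1)$, the left-hand side must be $p(N_j)$.
Thus $p(N_j)\le p(M')$ and $p(N_j)\le p(M_j)$.
By the Claim, the second inequality shows that $Q_j$ is trivial.

\smallskip
{\em Step 2. The $\Lambda_t$-modules $(Q_1)_t$ and $M'\ls$ are isomorphic.}

Put $W=\bigoplus_{j\ge2}N_j$.
By Step 1 and Remark \ref{kappa}(3), there is an isomorphism
$$
\theta:(M'\oplus W)\ls\to(Q_1)_t\oplus W\ls
$$
in $\SCM(\Lambda_t)$ with $\kappa(\theta)=0$.
Choose a homomorphism $\theta_1:M'\ls\to(Q_1)_t$ which is bijective at $\p$, and let $D$ be the divisor of its cokernel.
Then $\alpha=\theta^{-1}(\theta_1\oplus1)$ is an automorphism of $(M'\oplus W)\ls$ in $\SCM(\Lambda_t)$, and $\kappa(\alpha)=[D]$.

For each nonfree indecomposable summand $X$ of $M'\oplus W$, the ring $\SEnd(X\ls)$ is local.
By Gaussian elimination, $\alpha$ is a product of elementary matrices and a diagonal matrix.
An elementary matrix lifts to an automorphism of modules, so $\kappa$ vanishes on it.
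A diagonal entry is a stable automorphism of some $X\ls$ with $p(X)\le p(M')$.
By Remark \ref{kappa}(2), we may take $X$ basic at the cost of a sign.
The entry is then represented by an element $a\in\End(X)\ls$ whose residue in $k\ls$ is nonzero, and $\kappa(a)=[\dv(a)]$.
Here $\dv(a)$ is taken to be zero outside the support of $X$.
The principal divisors are differences of divisors of the same kind, with $X=R$.
We conclude that there is an equality of divisors
$$
D=\sum_l\pm\dv(a_l),\qquad a_l\in\End(X_l)\ls,
$$
where each $X_l$ is basic, $p(X_l)\le p(M')$, and $a_l$ has nonzero residue.

Apply Lemma \ref{table}(2) to the coefficients of $a_l$.
We get $a_l'\in\End(M')\ls$ with nonzero residue, whose divisor agrees with $\dv(a_l)$ on the support of $M'$, since a nonzero element of $k\ls$ has zero divisor.
As $D$ lies on the support of $M'$, the element $c=\prod_l(a'_l)^{\pm1}$ is a unit of $\End(M')\ls_\p$ with $\dv(c)=D$.
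The rational map $\theta_1c^{-1}$ is then an isomorphism at $\p$, and also at every other maximal ideal.
This completes Step 2.

\smallskip
{\em Step 3. The modules $N_1$ and $M'$ are isomorphic.}

Identify $(Q_1)_t$ with $M'\ls$.
For $q\in M'\ls$, write $q_\beta$ for its component on a branch $\beta$ in the support of $M'$.
The localizations of $\Lambda$ at the minimal primes of $(t)$ are discrete valuation rings with parameter $t$, one for each branch.
Since $Q_1$ is reflexive, there are integers $e_\beta$ such that
$$
Q_1=\{q\in M'\ls\mid\operatorname{ord}_tq_\beta\ge e_\beta\text{ for all }\beta\}.
$$
Put $M'_e=\{q\in M'\mid q_\beta=0\text{ whenever }e_\beta>e\}$.
Then $Q_1=\prod_eM'_et^e$, and hence $N_1\cong\bigoplus_eM'_e/M'_{e-1}$.
The summand of index $e$ is nonzero exactly when $e=e_\beta$ for some $\beta$.
As $N_1$ is indecomposable, all the $e_\beta$ are equal, and $N_1\cong M'$.

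This contradicts $p(M')<p(N_1)$, and the proof is complete.
\end{proof}

We can now treat all odd dimensions.

\begin{theorem}\label{main}
Let $R$ be a simple singularity of type $(A_n)$ or $(D_n)$ and odd dimension, and let $M,N$ be Cohen-Macaulay $R$-modules.
Then $M$ degenerates to $N$ if and only if $M\exto N$.
\end{theorem}

\begin{proof}
In view of Remark \ref{basic}(2), we assume that $M$ degenerates to $N$.
We use induction on $s(N)=\sum_Xh(X,N)$, where $X$ runs through the indecomposable Cohen-Macaulay $R$-modules.

Suppose that (a) of Proposition \ref{split} holds.
The long exact sequence gives $h(X,E)\le h(X,N)$ for all $X$.
The inequality is strict for some indecomposable summand $X$ of $N''$, since the connecting map $\SHom(N'',N'')\to\Ext^1(N'',N')$ is nonzero.
Thus $s(E)<s(N)$, and $M\exto E\exto N$.

Suppose that (b) holds.
The $Q_i$ with free fiber are free, and we discard them.
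Let $R_0$ be the curve singularity of the same type as $R$, and let $\Phi$ be the iterated Kn\"orrer equivalence from $R_0$ to $R$.
Write $Q_i\cong\Phi Q_i^0$ and $M\cong\Phi M^0$ in the stable categories, where the family $Q_i^0$ has no nonzero free summand.
A surjection from the fiber of $Q^0_i$ onto $R_0$ would lift to $Q_i^0$, because $\Ext^1(Q_i^0,R_0\ps)=0$.
So this fiber has no nonzero free summand, and it is indecomposable because $N_i$ is.
The $k\ps$-modules $\Ext^1(Q_i^0,Q_j^0)$ and $\Ext^1(Q_i,Q_j)$ are isomorphic, and $\bigoplus(Q^0_i)_t\approx M^0\ls$ by Proposition \ref{transport}.
By Proposition \ref{rigid}, every $Q_i^0$ is trivial.
Therefore $M\ls\cong N\ls$ in $\SCM(\Lambda_t)$, and $M\cong N$ up to free summands by Lemma \ref{hom}(4).
Since $M$ and $N$ have the same multiplicity, they are isomorphic.
\end{proof}

\begin{corollary}\label{indec}
Let $R$ be as in Theorem \ref{main}, and let $N$ be the direct sum of an indecomposable Cohen-Macaulay module and a free module.
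If a Cohen-Macaulay module $M$ degenerates to $N$, then $M\cong N$.
\end{corollary}

\begin{proof}
If $N\cong N'\oplus N''$, then one of $N',N''$ is free, and so $\Ext^1_R(N'',N')=0$.
Thus $M\exto N$ implies $M\cong N$.
\end{proof}

\begin{remark}\label{cusp}
Let $R=k[\![x,y]\!]/(y^2-x^3)$.
The ideal $J=(x-t^2,y-t^3)$ of $\Lambda$ is a family with fiber $\m$, and $J_t$ is invertible.
The same ideal of $R\otimes_kk[t]_{(t)}$ shows that $0$ stably degenerates to $\m$ in the sense of \cite{Y11}, where the relation between the two kinds of degeneration is studied.
By Corollary \ref{indec}, no free module degenerates to $\m\oplus R^b$.
In particular, the relation $\approx$ in Proposition \ref{rigid} cannot be weakened to isomorphism in $\SCM(\Lambda_t)$.
\end{remark}

\section{Construction of degenerations to indecomposable modules}\label{examples}

In this section we show that the conclusion of Corollary \ref{indec} fails for the simple singularities not listed in Theorem \ref{a}(2).
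We start with curves.

\begin{proposition}\label{E}
Let $R$ be a curve singularity of type $(E_6)$, $(E_7)$ or $(E_8)$, and let $T$ be the normalization of its singular branch.
Then $T\oplus R$ degenerates to an indecomposable Cohen-Macaulay module.
\end{proposition}

\begin{proof}
Write $T=k[\![z]\!]$ with $x=z^a$ and $y=z^b$, where $(a,b)=(3,4),(2,3),(3,5)$ in the three cases.
Let $\zeta$ be a primitive $a$th root of unity; then $\zeta^b\ne1$.
Let $\mu,\mu':T\ps\to k\ps$ be the $k\ps$-algebra maps sending $z$ to $t$ and to $\zeta t$, and let $\varepsilon,\varepsilon'$ be their composites with $\Lambda\to T\ps$.

The ideal $J=\Ker\varepsilon=(x-t^a,y-t^b)$ is a family with fiber $\m$, and $J_t$ is invertible.
Since $\varepsilon'(J)=t^bk\ps$, we can define
$$
\lambda=\frac{\varepsilon'}{(\zeta^b-1)t^b}:J\to k\ps,\qquad Q=\{(\alpha,q)\in T\ps\oplus J\mid\mu'(\alpha)=\lambda(q)\}.
$$
The map $\mu'$ is surjective.
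Hence $Q$ is a family, and its fiber is
$$
E=\{(\alpha,q)\in T\oplus\m\mid\alpha(0)=\lambda_0(q)\},
$$
where $\lambda_0:\m\to k$ is the $R$-linear map with $\lambda_0(x)=0$ and $\lambda_0(y)=1$.

The projection $Q\to J$ is surjective with kernel $(z-\zeta t)T\ps$, so $Q_t\cong T\ls\oplus J_t$.
Let $G$ be the fiber product of $\mu:T\ls\to k\ls$ and $\varepsilon:\Lambda_t\to k\ls$.
There are exact sequences
$$
0\to(z-t)T\ls\to G\to\Lambda_t\to0,\qquad0\to J_t\to G\to T\ls\to0.
$$
Both split, as each has a projective end term.
Thus $Q_t\cong(T\oplus R)\ls$, and $T\oplus R$ degenerates to $E$ by Lemma \ref{formal}.

It remains to show that $E$ is indecomposable.
Dividing by $x$, we identify $\m$ with $R+Rw$, where $w=y/x$.
On the singular branch $w=z^s$ with $s=b-a$, and in type $(E_7)$ the element $w$ vanishes on the line $y=0$.
The map $\lambda_0$ becomes the coefficient of $z^s$ on the singular branch, and its kernel is $U=R+\m w$.
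Regard elements of $T$ as being zero on the line, if there is one.
Then
\begin{equation}\label{gap}
z^{s+1}T\not\subseteq U.
\end{equation}
Indeed, $z^2\notin U$ in type $(E_6)$, and $z^4\notin U$ in type $(E_8)$.
In type $(E_7)$ the elements of $U$ vanishing on the line lie in $yR+\m w\subseteq z^3T$.

An endomorphism of $E$ is given by a matrix $(\varphi_{ij})$ acting on columns $(\alpha,q)$.
On the singular branch its entries lie in $T$, since $(0,1),(1,w)\in E$.
On the line, only $\varphi_{22}$ is present.
The image of $zT\oplus0$ lies in $E$, so $\varphi_{21}zT\subseteq U$, and \eqref{gap} gives $\varphi_{21}\in z^{s+1}T$.
The image of $(0,1)$ shows that $\varphi_{22}\in R+Rw$, so $\varphi_{22}$ has the same residue on all branches.
The image of $(1,w)$ shows that $\varphi_{11}(0)$ is the coefficient of $z^s$ in $\varphi_{21}+\varphi_{22}z^s$, which is $\varphi_{22}(0)$.
Hence the matrix is triangular modulo $z$, and all its diagonal residues coincide.
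It follows that $0$ and $1$ are the only idempotent endomorphisms of $E$.
\end{proof}

For surfaces the residue field provides an example.

\begin{proposition}\label{surface}
Let $R$ be a two-dimensional simple singularity of type $(D_n)$ or $(E_n)$.
Then a free module degenerates to the direct sum of a nonfree indecomposable Cohen-Macaulay module and a free module.
\end{proposition}

\begin{proof}
Write $R=S^G$, where $S=k[\![u,v]\!]$ and $G\subseteq\mathrm{SL}_2(k)$ is finite and not cyclic.
The invariant part of the Koszul complex gives an exact sequence $0\to R\to X\to\m\to0$.
Here $X$ corresponds to the natural representation of $G$, which is irreducible, so $X$ is indecomposable and nonfree \cite[Chapter 10]{Y90}.
Hence $\Omega^2k\cong\Omega X$ is a nonzero indecomposable object of $\SCM(R)$.

Put $C=S\ps/(u-t)$, and let $Q$ be a second syzygy of the $\Lambda$-module $C/vC\cong k\ps$.
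Then $Q$ is a family whose fiber is $\Omega^2k$ up to free summands.
As $u$ is a unit in $C_t$, the $\Lambda_t$-modules $C_t$ and $C_t/vC_t$ are supported in the regular locus, and so have finite projective dimension.
Thus $Q_t$ is projective.
The exact sequence $0\to C_t\xrightarrow{v}C_t\to C_t/vC_t\to0$ shows that $[C_t/vC_t]=0$ in $K_0(\Lambda_t)$.
Therefore $Q_t\approx0$, and Lemma \ref{formal} applies after adding a free module to $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{a}]
The implication (2) $\Rightarrow$ (1) is Theorem \ref{main} for odd $d$, and is \cite[Theorem 3.1]{HY13} for even $d$.

Suppose that (2) fails.
Then $R$ is obtained from a ring as in Proposition \ref{E} or \ref{surface} by iterating the passage from $R$ to $\Rss$.
In each of these propositions, the two modules are not isomorphic in the stable category, and the second one is indecomposable there.
By Theorem \ref{b}, there are nonisomorphic Cohen-Macaulay $R$-modules $M,N$ such that $M$ degenerates to $N$, and $N$ is the direct sum of an indecomposable module and a free module.
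As in the proof of Corollary \ref{indec}, the relation $M\exto N$ would force $M\cong N$.
Hence (1) fails.
\end{proof}

\end{document}
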